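# Some determinants attached to Y-systems: a proof of Mizuno's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate the determinant of a Y-system linearised at a constant solution, for every Dynkin type and every level. For the positive solution we obtain the product formula conjectured by Mizuno for the exponents of the Y-system. It had been proved for type $A_1$, and for types $A$, $B$ and $D$ at level 2. The proof resembles the periodic folding by which Cigler and Krattenthaler evaluated Hankel determinants of path generating functions, but works with products of transfer matrices in a simple algebraic group.

*Mathematics Subject Classification.* Primary 13F60; Secondary 05A19, 15A15, 17B22, 20G20.

*Key words and phrases.* Y-systems, exponents, three-step paths, transfer matrices, generalised minors.

## 1. Introduction

Y-systems are rational recurrences attached to a Dynkin diagram and a level. They arose in the thermodynamic Bethe ansatz [20], and they now play a role in the study of cluster algebras, quantum affine algebras and dilogarithm identities (see [11]). All their solutions are periodic [6, 9]. Hence the linearisation at a constant solution has roots of unity as eigenvalues. This paper determines which roots of unity occur.

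In the simplest case the answer is the determinant evaluation
$$
\det_{1\le i,j\le \ell-1}\left(s\,\delta_{i,j}-\frac{\sin i\phi\,\sin (i+2)\phi}{\sin^2(i+1)\phi}\,\delta_{|i-j|,1}\right)=\prod_{j=2}^{\ell}(s-2\cos j\phi),\qquad \phi=\frac{\pi}{\ell+2}. \tag{1.1}
$$
The matrix describes weighted paths with up-steps and down-steps in a strip. In general there is a third kind of step, which moves sideways along the Dynkin diagram.

Let $R$ be an irreducible root system of type $X_r$, with simple roots $\alpha_a$, $a\in I$, highest root $\theta$, Weyl vector $\rho$, weight lattice $\Lambda$ and dual Coxeter number $h^\vee$. We normalise $(\theta,\theta)=2$, and write $a\sim b$ for adjacent nodes. Let $t\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Put
$$d_\alpha=t(\alpha,\alpha)/2,\qquad d_a=d_{\alpha_a},\qquad t_a=t/d_a.$$
We fix a *level* $\ell\ge2$ and set
$$
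N=\ell+h^\vee,\qquad n=tN,\qquad H=\{(a,m):a\in I,\ 0<m<t_a\ell\},\qquad K=\sum_{(a,m)\in H}d_a .
$$

The *T-system* of level $\ell$ consists of the equations
$$
T^{(a)}_m(u-d_a)\,T^{(a)}_m(u+d_a)=T^{(a)}_{m-1}(u)\,T^{(a)}_{m+1}(u)+\prod_{b\sim a}S^{(a,b)}_m(u) \tag{1.2}
$$
for $(a,m)\in H$ and $u\in\mathbb Z$, with the boundary conditions $T^{(a)}_0=T^{(a)}_{t_a\ell}=1$. Here, with $f_k=\lfloor (m-k)/t\rfloor$,
$$
S^{(a,b)}_m(u)=\begin{cases}T^{(b)}_{md_a/d_b}(u)&d_a\ge d_b,\\[2pt] \prod_{k=1}^{t}T^{(b)}_{1+f_k}(u+2k-1-m+tf_k)&d_a<d_b.\end{cases}
$$
(Our $u$ is $t$ times the variable of [6, 11].) For $(b,k)\in H$, let $E_{am,bk}(v)$ be the exponent of $T^{(b)}_k(u+v)$ in the last term of (1.2). The *Y-system* is
$$
Y^{(a)}_m(u-d_a)\,Y^{(a)}_m(u+d_a)=\frac{\prod_{(b,k)\in H}\prod_v\big(1+Y^{(b)}_k(u+v)\big)^{E_{bk,am}(v)}}{\big(1+Y^{(a)}_{m-1}(u)^{-1}\big)\big(1+Y^{(a)}_{m+1}(u)^{-1}\big)}, \tag{1.3}
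$$
where factors with indices outside $H$ are omitted.

Both systems split into two independent halves. Choose integers $\xi_a$ with $|\xi_a-\xi_b|=\min\{d_a,d_b\}$ for $a\sim b$. We keep only the $Y^{(a)}_m(u)$ with $u\equiv\xi_a+md_a$, and the $T^{(a)}_m(u)$ with $u\equiv\xi_a+(m-1)d_a \pmod 2$.

A positive solution of (1.3) is then determined by its $K$ values with $0\le u<2d_a$, and these are arbitrary. So the shift $u\mapsto u+2$ defines a map of $\mathbb R_{>0}^K$ to itself. By [6], this is the cluster transformation considered by Mizuno [13], written in other coordinates. It has a unique fixed point $\eta=(\eta_{am})$ (see [13]). Let $J$ be its Jacobian matrix at $\eta$.

Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$ and
$$
D_\kappa(x)=\prod_{a\in I}(x^{d_a}-1)\prod_{\alpha\in R}\Big(x^{d_\alpha}-e\big((\alpha,\kappa)/N\big)\Big).
$$

**Theorem 1.** *For every type $X_r$ and every level $\ell\ge2$, the matrix $J$ is diagonalisable, and*
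$$
\det(x-J)=\frac{(x^n-1)^r}{D_\rho(x)}. \tag{1.4}
$$

*Remark.* Formula (1.4) is the main conjecture of [13]. The integers $0\le j<n$ for which $e(j/n)$ is an eigenvalue of $J$ are called there the *exponents* of the Y-system. Mizuno proved (1.4) for $(X_r,\ell)=(A_1,\ell)$ and $(A_r,2)$. Takenaka [19] proved it for $(B_r,2)$ and $(D_r,2)$, and gave a reformulation for $(C_r,2)$. We know of no proof for any further infinite family.

We deduce Theorem 1 from a more general evaluation. The solutions $Q=(Q^{(a)}_m)$ of (1.2) that do not depend on $u$ are the solutions of the *Q-system* of level $\ell$. If all entries of $Q$ are non-zero, we put
$$p_{am}=Q^{(a)}_{m-1}Q^{(a)}_{m+1}\big/\big(Q^{(a)}_m\big)^2,$$
and define an $H\times H$ matrix by
$$
M_Q(z)_{am,bk}=(z^{d_a}+z^{-d_a})\,\delta_{a,b}\delta_{m,k}-p_{am}\,\delta_{a,b}\delta_{|m-k|,1}-(1-p_{am})\sum_vE_{am,bk}(v)z^v. \tag{1.5}
$$
Let $\Lambda_\ell$ be the set of dominant weights $\nu$ with $(\nu,\theta)\le\ell$.

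**Theorem 2.** *Let $Q$ be a solution of the Q-system of level $\ell$ in non-zero complex numbers. Then there is $\nu\in\Lambda_\ell$ such that*
$$
z^K\det M_Q(z)=\frac{(z^{2n}-1)^r}{D_{\nu+\rho}(z^2)}. \tag{1.6}
$$
*The order of each zero equals the corank of $M_Q$ at that zero. If $Q$ is positive, then (1.6) holds with $\nu=0$.*

*Remarks.* (1) The proof resembles an argument of Cigler and Krattenthaler [2]. They treat Hankel determinants of generating functions for three-step paths ending at height $k$, and add to each row its mirror images in the heights $-1$ and $k$. The sum over the images telescopes, and the remaining matrix is triangular up to a permutation. Behind the resulting periodic pattern lies the transfer matrix
$$B(y)=\begin{pmatrix}y&-1\\1&0\end{pmatrix},$$
which satisfies $B(y)^{k+1}=\pm1$ at the zeroes of the $k$-th Chebyshev polynomial.

We replace $SL_2$ by a simple group. A product of transfer matrices across the strip is completed to a full period, and the added piece is a product of two triangular factors (Proposition 9). A perturbation is then summed over its $n$ images, and the sum cancels except on one eigenspace (Theorem 12).

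(2) Several other ingredients have precedents. The correspondence between solutions of T-systems and difference equations with central monodromy appears for type $A$ in [15]. A version for configurations of flags is used in [16] to prove periodicity. T-systems are solved by generalised minors in [4], and the T-system of a general word is found in [8]. The words that we need in the non-simply laced types are those of Fujita and Oh [5].

(3) That the positive solution should belong to the point $\rho/N$ goes back to Kirillov, and to Kuniba, Nakanishi and Suzuki (see [11, Sec. 14] and [12]). Compare also Karp's theorem [7] for Grassmannians. Our proof uses neither Kirillov–Reshetikhin modules nor the periodicity theorem.

The next two sections contain preliminary facts on Y-systems and on certain characteristic polynomials. In Section 4 we solve the T-system by minors of products of transfer matrices. In Section 5 we evaluate $\det M_Q(z)$ in terms of a group element attached to $Q$. In Section 6 we identify this element for the positive solution, which completes the proofs of Theorems 1 and 2. Section 7 lists special cases, and Section 8 poses some questions.

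## 2. Some facts about Y-systems

We picture $T^{(a)}_m(u)$ as a *string* of $m$ integers with spacing $2d_a$ and centre $u$. For $d_a<d_b$, the factors of $S^{(a,b)}_m(u)$ then arise by splitting $u-m+1,u-m+3,\dots,u+m-1$ into residue classes modulo $2t$. In particular,
$$
E_{am,bk}(v)=E_{am,bk}(-v),\qquad E_{am,bk}(v)=0\ \text{ for }|v|\ge d_b. \tag{2.1}
$$
The second property is what allows (1.3) to be solved forwards and backwards from the initial values named in the Introduction.

Let $C_{ab}=t_a(\alpha_a,\alpha_b)$ be the entries of the Cartan matrix, and let $E=\sum_vE(v)$. We extend functions $f$ on $H$ by $f_{a0}=f_{a,t_a\ell}=0$, and define
$$(Lf)_{am}=2f_{am}-f_{a,m-1}-f_{a,m+1}.$$
The product $S^{(a,b)}_m$ has $-C_{ab}$ factors, and
$$(Ef)_{am}=-\sum_{b\sim a}C_{ab}\,\tilde f_b(t_bm/t_a),$$
where $\tilde f_b$ is the piecewise linear interpolation of $k\mapsto f_{bk}$. The diagonal blocks of $L^{-1}$ have entries $\min\{m,k\}-mk/(t_a\ell)$. Hence $A:=(2-E)L^{-1}$ has entries
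$$
A_{am,bk}=(\alpha_a,\alpha_b)\Big(\min\{t_bm,t_ak\}-\frac{mk}{\ell}\Big). \tag{2.2}
$$
This matrix is symmetric, and therefore $LE=E^{\mathsf T}L$.

**Lemma 3.** *There is a positive solution $Q^+$ of the Q-system with $p_{am}=1/(1+\eta_{am})$.*

*Proof.* Define $f$ by $Lf=\log(1+\eta)$, and put $Q^+=\exp f$. Then $p_{am}=1/(1+\eta_{am})$. Taking logarithms in (1.3), we get
$$L\log\eta=(E^{\mathsf T}-2+L)Lf=L(E-2+L)f.$$
Thus $\log\eta=(E-2+L)f$. This says that $\eta_{am}$ is the second term on the right-hand side of (1.2) divided by the first. Together with the value of $p_{am}$, this gives (1.2). ∎

**Lemma 4.** *The function $z^K\det M_Q(z)$ is a monic polynomial of degree $2K$. For $z\ne0$, the eigenspace of $J$ for the eigenvalue $z^2$ has dimension $\operatorname{corank}M_{Q^+}(z)$.*

*Proof.* By (2.1), the exponents of $z$ in column $(b,k)$ of (1.5) lie between $-d_b$ and $d_b$, and the extreme values occur only on the diagonal. This proves the first claim.

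The matrix $J$ represents the shift by 2 on the solutions of the linearisation of (1.3) at $\eta$. For the variations $w$ of $\log Y$, this linearisation reads
$$
w_{am}(u-d_a)+w_{am}(u+d_a)=\sum_{\pm}p_{a,m\pm1}w_{a,m\pm1}(u)+\sum_{b,k,v}E_{bk,am}(v)(1-p_{bk})\,w_{bk}(u+v).
$$
An eigenvector for $z^2$ has the form $w_{am}(u)=z^uw_{am}$. For such vectors the equations become $M_{Q^+}(z)^{\mathsf T}w=0$. ∎

## 3. Determinants on a twisted coset

Let $G$ be the simply connected complex simple group of the type given below. Let $\sigma$ be a diagram automorphism of order $t$, preserving a pinning of $G$.

| $X_r$ | $A_r,D_r,E_r$ | $B_r$ | $C_r$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|
| $G$ | $X_r$ | $A_{2r-1}$ | $D_{r+1}$ | $E_6$ | $D_4$ |

We write $\mathbb T$ for the maximal torus, $U^\pm$ for the maximal unipotent subgroups, $\beta_i$ for the simple roots and $\varpi_i$ for the fundamental weights of $G$. The half sum of the positive coroots of $G$ is $\rho^\vee$. The element
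$$\gamma=\exp(2\pi\sqrt{-1}\,\rho^\vee)$$
is central. We work in $G\rtimes\langle\sigma\rangle$, and use the following standard facts (see [14, 17], and [18] for $\sigma=1$).

**(F1)** The sums over the $\sigma$-orbits of roots of $G$ form the root system $R$. The orbit with sum $\alpha$ has $d_\alpha$ elements. The automorphism $\sigma$ acts trivially on the root space of each root that it fixes.

We identify $a\in I$ with an orbit of nodes of $G$, and put $\omega_a=\sum_{i\in a}\varpi_i$. If a dominant weight $\lambda$ is fixed by $\sigma$, we let $\sigma$ act on the irreducible module $V(\lambda)$ so that it fixes the highest weight vector.

**(F2)** Every semisimple element of $G\sigma$ is $G$-conjugate to an element of $\mathbb T\sigma$. Two semisimple elements of $G\sigma$ are conjugate if they have the same traces on $V(\omega_a)$ for all $a\in I$.

**Lemma 5.** (a) *The element $g_0=\exp(2\pi\sqrt{-1}\rho^\vee/n)\,\sigma$ satisfies $g_0^n=\gamma$ and $\det(x-\operatorname{Ad}g_0)=D_\rho(x)$. Its connected centraliser is a torus.*

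(b) *Let $g\in G\sigma$ satisfy $g^n=\gamma$, and suppose that $1$ has multiplicity at most $r$ as an eigenvalue of $\operatorname{Ad}g$. Then $\det(x-\operatorname{Ad}g)=D_{\nu+\rho}(x)$ for some $\nu\in\Lambda_\ell$.*

*Proof.* For $s\in\mathbb T$, choose $\kappa\in\Lambda\otimes\mathbb C$ with $\alpha(s)=e((\alpha,\kappa)/N)$ for all $\alpha\in R$. By (F1), the operator $\operatorname{Ad}(s\sigma)$ permutes the root spaces of an orbit cyclically, with characteristic polynomial $x^{d_\alpha}-\alpha(s)$. The Cartan subalgebra contributes $\prod_a(x^{d_a}-1)$. Hence
$$\det(x-\operatorname{Ad}(s\sigma))=D_\kappa(x).$$

(a) We have $g_0^n=\gamma$ because $\sigma$ fixes $\rho^\vee$ and $\sigma^n=1$. We may take $\kappa=\rho$, since $d_a/n=(\alpha_a,\rho)/N$. As $0<|(\alpha,\rho)|<N$ for all roots, the fixed space of $\operatorname{Ad}g_0$ lies in the Cartan subalgebra.

(b) The element $g$ has finite order, so by (F2) we may assume that $g=s\sigma$. All zeroes of $D_\kappa$ are $n$-th roots of unity. This gives $(\alpha^\vee,\kappa)\in\mathbb Z$ for all $\alpha$, that is, $\kappa\in\Lambda$. The hypothesis on the eigenvalue $1$ gives $(\alpha,\kappa)\notin N\mathbb Z$ for all $\alpha$. The reflections in the hyperplanes $(\alpha,\cdot)\in N\mathbb Z$ preserve $\Lambda$ and do not change $D_\kappa$. They move $\kappa$ into the open fundamental alcove, whose points in $\Lambda$ form the set $\Lambda_\ell+\rho$. ∎

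The sum of the zeroes of $D_\kappa$ is $\#\{a:d_a=1\}+\tau(\kappa)$, where
$$\tau(\kappa)=\sum_{\alpha:\,d_\alpha=1}e\big((\alpha,\kappa)/N\big).$$
The next inequality is well known from the theory of fusion rings (cf. [12, Sec. 2]). We include a proof by the reflection principle.

**Lemma 6.** *For $\kappa\in\Lambda_\ell+\rho$, the number $\tau(\kappa)$ is real, and $\tau(\kappa)\le\tau(\rho)$.*

*Proof.* It is real because roots come in opposite pairs. For $\lambda\in\Lambda$ put
$$F_\kappa(\lambda)=\sum_w\det(w)\,e\big((w\lambda,\kappa)/N\big),$$
the sum being over the Weyl group of $R$. This function changes sign under reflection in each wall of the alcove, and
$$
\sum_{\alpha:\,d_\alpha=1}F_\kappa(\lambda+\alpha)=\tau(\kappa)F_\kappa(\lambda).
$$
A root with $d_\alpha=1$ pairs to $0$ or $\pm1$ with every coroot other than $\pm\alpha^\vee$. So, for $\lambda\in\Lambda_\ell+\rho$, the point $\lambda+\alpha$ lies in the open alcove, or lies on a wall, or is the mirror image of $\lambda$ in a wall.

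It follows that the restriction of $F_\kappa$ to $\Lambda_\ell+\rho$ satisfies the eigenvalue equation for $\tau(\kappa)$ of a real matrix. This matrix does not depend on $\kappa$, and its off-diagonal entries are non-negative. By Weyl's denominator formula,
$$F_\kappa(\rho)=F_\rho(\kappa)=\prod_{\alpha>0}2\sqrt{-1}\,\sin\frac{\pi(\alpha,\kappa)}{N}.$$
Thus the restriction of $F_\kappa$ is non-zero, and that of $F_\rho$ is a constant multiple of a positive vector. The Perron–Frobenius theorem gives the inequality. ∎

## 4. Products of transfer matrices

Let $\varphi_i:SL_2\to G$ be the homomorphism belonging to the node $i$. Put $B_i(y)=\varphi_i(B(y))$ and $\dot s_i=B_i(0)$. Let $\Delta_i(g)$ be the coefficient of the highest weight vector $v\in V(\varpi_i)$ in $gv$. For $G=SL_{r+1}$ this is a leading principal minor, so that the minors below are determinants of path generating functions in the usual sense.

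The function $\Delta_i$ does not change if its argument is multiplied, on either side, by $B_j(y)$ with $j\ne i$. Moreover, $g\in U^-U^+$ if and only if $\Delta_i(g)=1$ for all $i$. Since $G$ is simply laced, the identity of Fomin and Zelevinsky [3, Theorem 1.17] gives
$$
\Delta_i(g)\Delta_i(\dot s_i^{-1}g\dot s_i)-\Delta_i(\dot s_i^{-1}g)\Delta_i(g\dot s_i)=\prod_{j\sim i}\Delta_j(g). \tag{4.1}
$$

Choose nodes $i_a\in a$ such that $i_a\sim i_b$ whenever $a\sim b$, and let
$$
\Gamma=\{(\sigma^k(i_a),\ \xi_a+2k):a\in I,\ k\in\mathbb Z\}.
$$
We call $(i,p)\in\Gamma$ an *$i$-vertex* of *height* $p$. For $i\in a$, the heights of the $i$-vertices form one residue class modulo $2d_a$. Let $i\in a$ and $j\in b$ be adjacent. If $d_a=d_b$, their heights differ by odd multiples of $d_a$. Otherwise they differ by odd integers. In particular, vertices of equal height belong to non-adjacent nodes.

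A *labelling* assigns to each vertex an element $y_{i,p}$ of a commutative $\mathbb C$-algebra. Let $\mathcal B_p$ be the product of the commuting elements $B_i(y_{i,p})$ over the vertices of height $p$, and set
$$\Pi(p,q)=\mathcal B_{p+1}\mathcal B_{p+2}\cdots\mathcal B_q.$$
The value $\Delta_i(\Pi(p,q))$ depends only on the labelling and on the string formed by the $i$-vertices with heights in $(p,q]$. If $i\in a$, and this string has $m$ elements and centre $u$, we denote the value by $T^{(a)}_m(u)$. Then $T_0^{(a)}=1$, and the $T^{(a)}_1(u)$ are the labels themselves.

**Lemma 7.** *These elements satisfy (1.2) for all $m\ge1$.*

*Proof.* Let $(i,p)$ and $(i,q)$ be the vertices with $i\in a$, $p=u-md_a$ and $q=u+md_a$. Let $y$ and $y'$ be their labels, and put $g=\Pi(p,q-1)$. We have
$$
\begin{aligned}
T^{(a)}_{m-1}(u)&=\Delta_i(g),\\
T^{(a)}_m(u-d_a)&=\Delta_i(B_i(y)g)=y\Delta_i(g)-\Delta_i(\dot s_i^{-1}g),\\
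T^{(a)}_m(u+d_a)&=\Delta_i(gB_i(y'))=y'\Delta_i(g)+\Delta_i(g\dot s_i),\\
T^{(a)}_{m+1}(u)&=yy'\Delta_i(g)+y\Delta_i(g\dot s_i)-y'\Delta_i(\dot s_i^{-1}g)-\Delta_i(\dot s_i^{-1}g\dot s_i).
\end{aligned}\tag{4.2}
$$
Hence the product of the two middle values, minus the product of the other two, is the left-hand side of (4.1).

It remains to identify the right-hand side of (4.1). If $d_a\ge d_b$, then $i$ has one neighbour $j$ in $b$. The $j$-vertices strictly between the heights $p$ and $q$ form a string with $md_a/d_b$ elements and centre $u$. If $d_a<d_b$, then all $t$ nodes of $b$ are neighbours of $i$. Their vertices divide the heights $p+1,p+3,\dots,q-1$ into the residue classes modulo $2t$. In both cases we obtain $S^{(a,b)}_m(u)$. ∎

**Lemma 8** (Fujita and Oh [5, Sec. 3]). *For every integer $q$, the nodes of the vertices with heights in $(q-th^\vee,q]$, read in order of height, form a reduced word for the longest element $w_0$ of the Weyl group of $G$.*

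For $t=1$ this is classical [1, Ch. V, §6, Ex. 2]. In general, it is shown in [5] that, for any height function $\xi'$, the vertices $(i,p)$ with $\xi'_{i^*}-th^\vee<p\le\xi'_i$ give a reduced word for $w_0$. Here $i\mapsto i^*$ is the involution induced by $w_0$, and $(i,p)\mapsto(i^*,p+th^\vee)$ preserves $\Gamma$. Lemma 8 is the case where $\xi'_i$ is the largest height of an $i$-vertex not exceeding $q$.

Any two consecutive heights carry $r$ vertices in total. So $G$ has $rth^\vee$ roots, and
$$
rn-\dim G=rt\ell-\sum_ad_a=K. \tag{4.3}
$$

We call a labelling *closed* if it has period $2n$ in the height and satisfies $\Pi(0,2n)=\gamma$.

**Proposition 9.** (a) *For a closed labelling, $T^{(a)}_{t_a\ell}(u)=1$ for all $a$ and $u$.*

(b) *Suppose that complex labels are given at the heights in $(0,2t\ell]$, and that $\Delta_i(\Pi(0,2t\ell))=1$ for all $i$. Then they extend to a closed labelling.*

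*Proof.* We have $B_i(y)=\varphi_i\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)\dot s_i$. Consider a product of such elements along a reduced word for $w_0$, and move all $\dot s_i$ to the right. We obtain one factor from each positive root subgroup, followed by the standard lift $\dot w_0$. Hence the product lies in $U^+\dot w_0$, and every complex point of $U^+\dot w_0$ arises in this way. Recall that $\dot w_0^2=\gamma$. By Lemma 8, applied twice,
$$
\Pi(q,q+2th^\vee)\in U^+\dot w_0U^+\dot w_0=\gamma\,U^+U^-, \tag{4.4}
$$
and every element of $\gamma U^+U^-$ is attained.

(a) Since $\gamma$ is central, periodicity gives $\Pi(p,p+2n)=\gamma$ for all $p$. By (4.4),
$$\Pi(p,p+2t\ell)=\gamma\,\Pi(p+2t\ell,p+2n)^{-1}\in U^-U^+.$$
So all $\Delta_i$ take the value $1$ on this element. For $i\in a$, the interval $(p,p+2t\ell]$ contains exactly $t_a\ell$ heights of $i$-vertices, and every string of that size arises for some $p$.

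(b) The element $\gamma\,\Pi(0,2t\ell)^{-1}$ lies in $\gamma U^+U^-$. Choose the labels at the heights in $(2t\ell,2n]$ so that $\Pi(2t\ell,2n)$ equals this element, and continue periodically. ∎

Now let $y=(y_a)\in\mathbb C^I$, and consider the *constant* labelling, with $y_{i,p}=y_a$ for $i\in a$. Then $\mathcal B_{p+2}=\sigma\mathcal B_p\sigma^{-1}$. Therefore $T^{(a)}_m(u)$ does not depend on $u$, and we denote it by $Q^{(a)}_m(y)$. The element
$$g(y)=\mathcal B_1\mathcal B_2\,\sigma$$
satisfies $g(y)^n=\Pi(0,2n)$. So the constant labelling is closed if and only if $g(y)^n=\gamma$.

The elements $g(y)$ form Steinberg's cross-section [18], in its twisted form [14]. We recall the computation of their traces. For $\mu=\sum_a\mu_a\omega_a$ we write $y^\mu=\prod_ay_a^{\mu_a}$.

**Lemma 10.** (a) *We have $\operatorname{tr}\operatorname{Ad}g(y)=y^\vartheta+c$, where $\vartheta$ is the highest root of $G$ and $c$ does not depend on $y$.*

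(b) *There is $y^\circ\in\mathbb C^I$ such that $g(y^\circ)$ is conjugate to $g_0$.*

*Proof.* Let $\lambda$ be dominant and fixed by $\sigma$. The product $\mathcal B_1\mathcal B_2$ has one factor $B_{j_a}(y_a)$ for each orbit $a$. This factor changes weights by multiples of $\beta_{j_a}$. So a weight $\mu$ of $V(\lambda)$ contributes to the trace of $g(y)$ only if $\mu-\sigma\mu=\sum_ak_a\beta_{j_a}$ for some integers $k_a$.

The coefficients of the simple roots in $\mu-\sigma\mu$ add up to zero over each orbit. Hence all $k_a$ vanish. Thus $\sigma\mu=\mu$, and only the component of each factor that preserves the weight $\mu$ matters. For $B_{j_a}(y_a)$ this component is zero if $\mu_a<0$, and is $y_a^{\mu_a}$ times a constant map otherwise. Consequently
$$
\operatorname{tr}\big(g(y),V(\lambda)\big)=y^\lambda+\sum_{\mu<\lambda}c_\mu y^\mu,
$$
where $\mu$ runs over dominant weights fixed by $\sigma$.

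For the adjoint representation, the only dominant weights are $\vartheta$ and $0$, and $\sigma$ fixes the highest root vector by (F1). This proves (a).

For $\lambda=\omega_a$, the trace is $y_a$ plus a polynomial in those $y_b$ with $\langle\omega_b,\rho^\vee\rangle<\langle\omega_a,\rho^\vee\rangle$. So we can choose $y^\circ$ such that $g(y^\circ)$ has the same $r$ traces as $g_0$. By (F2), the semisimple part of $g(y^\circ)$ is conjugate to $g_0$. The unipotent part lies in the connected centraliser of the semisimple part, and so it is trivial by Lemma 5(a). ∎

## 5. Main theorems, I

We first attach a group element to each solution of the Q-system. Then we evaluate (1.5) in terms of that element.

**Theorem 11.** *If $g(y)^n=\gamma$, then $Q(y)$ solves the Q-system of level $\ell$. Conversely, let $Q$ be a solution with non-zero entries, and put $y_a=Q^{(a)}_1$. Then $Q=Q(y)$ and $g(y)^n=\gamma$.*

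*Proof.* The first statement follows from Lemma 7 and Proposition 9(a).

For the converse, note that (1.2) expresses $Q^{(a)}_{m+1}$ through values whose strings span shorter intervals, with division only by $Q^{(a)}_{m-1}\ne0$. By induction, $Q^{(a)}_m(y)=Q^{(a)}_m$ for all $m\le t_a\ell$.

In particular $Q^{(a)}_{t_a\ell}(y)=1$. By Proposition 9(b), there is a closed labelling $y'$ that agrees with the constant one at the heights in $(0,2t\ell]$. Suppose that the two agree at the heights in $(0,q)$, where $q>2t\ell$. Let $(i,q)$ be a vertex with $i\in a$. The element $g=\Pi(q-2t\ell,q-1)$ is the same for both labellings. By Proposition 9(a) and (4.2),
$$
y'_{i,q}\,\Delta_i(g)+\Delta_i(g\dot s_i)=1=y_a\,\Delta_i(g)+\Delta_i(g\dot s_i).
$$
Since $\Delta_i(g)=Q^{(a)}_{t_a\ell-1}\neq0$, we get $y'_{i,q}=y_a$. Hence $y'$ is the constant labelling, which is therefore closed. ∎

**Theorem 12.** *Let $g=g(y)$ satisfy $g^n=\gamma$, and suppose that the entries of $Q=Q(y)$ indexed by $H$ are non-zero. Then*
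$$
z^K\det M_Q(z)=\frac{(z^{2n}-1)^r}{\det(z^2-\operatorname{Ad}g)}, \tag{5.1}
$$
*and the order of each zero equals the corank of $M_Q$ at that zero.*

*Remark.* The left-hand side of (5.1) is a polynomial. So no eigenvalue of $\operatorname{Ad}g$ has multiplicity greater than $r$, and Lemma 5(b) applies to $g$. Together with Theorem 11, this proves all of Theorem 2 except its last sentence.

*Proof.* Since $(\operatorname{Ad}g)^n=1$, the operator $\operatorname{Ad}g$ is diagonalisable, and its eigenvalues are $n$-th roots of unity. Let $\operatorname{m}(x)$ be the multiplicity of the eigenvalue $x$. Invariance of the Killing form gives $\operatorname{m}(x)=\operatorname{m}(x^{-1})$.

Fix $z$ with $z^{2n}=1$, and put $x=z^2$. For $c\in\mathbb C^I$, consider the labelling
$$
y_{i,p}=y_a+\epsilon\,c_az^p\qquad(i\in a)
$$
with values in $\mathbb C[\epsilon]/(\epsilon^2)$. It has period $2n$. There is an element $X_c$ of the Lie algebra of $G$, depending linearly on $c$, such that $\mathcal B_1\mathcal B_2\sigma=(1+\epsilon X_c)g$. Raising all heights by 2 amounts to conjugating by $\sigma$ and replacing $\epsilon$ by $x\epsilon$. Therefore
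$$
\Pi(0,2n)=\prod_{k=0}^{n-1}\big((1+\epsilon x^kX_c)\,g\big)=\Big(1+\epsilon\sum_{k=0}^{n-1}(x\operatorname{Ad}g)^kX_c\Big)\gamma. \tag{5.2}
$$
The geometric sum in (5.2) vanishes on every eigenspace of $\operatorname{Ad}g$ except the one for $x^{-1}$. Hence the vectors $c$ for which the labelling is closed form a subspace of dimension at least $r-\operatorname{m}(x)$.

Let $c$ lie in this subspace. By the same observation on raising heights, we have
$$T^{(a)}_m(u)=Q^{(a)}_m\,(1+\epsilon z^uw_{am})$$
for certain numbers $w_{am}$. By Proposition 9(a), they vanish for $m=0$ and $m=t_a\ell$. Insert this expression in (1.2), divide by $(Q^{(a)}_m)^2$, and take the coefficient of $\epsilon$. The result is $M_Q(z)w=0$. The linear map $c\mapsto w$ is injective, because $w_{a1}=c_a/y_a$. Thus
$$
\operatorname{corank}M_Q(z)\ge r-\operatorname{m}(z^2).
$$

The determinant of a matrix vanishes to an order at least equal to its corank. We sum over the $2n$ values of $z$, and use Lemma 4 and (4.3):
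$$
2K\ge\sum_z\operatorname{ord}_z\det M_Q\ge\sum_z\operatorname{corank}M_Q(z)\ge2(rn-\dim G)=2K.
$$
So equality holds in every term, and there are no other zeroes. Both sides of (5.1) are monic, and the theorem follows. ∎

## 6. Main theorems, II

It remains to determine the eigenvalues of $\operatorname{Ad}g(y)$ for a positive solution. We compare such a solution with $Q(y^\circ)$ by means of a maximum principle.

**Lemma 13.** *Let $Q^+$ be a positive solution of the Q-system of level $\ell$. Let $Q$ be any complex solution, possibly with zero entries. Then $|Q^{(a)}_m|\le Q^{+(a)}_m$ for all $(a,m)\in H$. If equality holds at one point of $H$, then it holds at all of them, and $Q$ and $Q^+$ have the same numbers $p_{am}$.*

*Proof.* Let $p_{am}$ refer to $Q^+$, so that $0<p_{am}<1$. Put $q_{am}=|Q^{(a)}_m|/Q^{+(a)}_m$, with $q_{a0}=q_{a,t_a\ell}=1$. The triangle inequality, applied to (1.2), gives
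$$
q_{am}^2\le p_{am}\,q_{a,m-1}q_{a,m+1}+(1-p_{am})\prod_{(b,k)\in H}q_{bk}^{E_{am,bk}}. \tag{6.1}
$$

The inverse of the Cartan matrix has positive entries. So there are $v_a>0$ with $2v_a>-\sum_{b\sim a}C_{ab}v_b$ for all $a$. Let $s\ge1$ be minimal such that $q_{am}\le s^{v_a}$ on $H$. If $s>1$, then equality holds at some $(a,m)$. At that point the right-hand side of (6.1) is strictly less than $s^{2v_a}$, a contradiction. Hence all $q_{am}\le1$.

Suppose that $q_{am}=1$ for some $(a,m)\in H$. Then all factors on the right-hand side of (6.1) equal $1$, and the triangle inequality is an equality. It follows that $Q^{(a)}_{m-1}Q^{(a)}_{m+1}/(Q^{(a)}_m)^2=p_{am}$, and that $q_{a,m\pm1}=1$. By repetition, the same holds for all $m$ at the node $a$.

For $b\sim a$, the inequality (6.1) with $m=t_a$ contains the factor $q_{b,t_b}$. Both $(a,t_a)$ and $(b,t_b)$ lie in $H$, since $\ell\ge2$. So equality passes to adjacent nodes, and the Dynkin diagram is connected. ∎

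**Theorem 14.** *Let $Q^+$ be a positive solution of the Q-system of level $\ell$, and let $y^\circ$ be as in Lemma 10. Then the entries of $Q(y^\circ)$ indexed by $H$ are non-zero, and $M_{Q^+}(z)=M_{Q(y^\circ)}(z)$.*

*Proof.* Put $y^+_a=Q^{+(a)}_1$. By Theorem 11 and the remark after Theorem 12, the characteristic polynomial of $\operatorname{Ad}g(y^+)$ is $D_{\nu+\rho}$ for some $\nu\in\Lambda_\ell$. That of $\operatorname{Ad}g(y^\circ)$ is $D_\rho$. By Lemmas 6 and 10(a),
$$
(y^\circ)^\vartheta-(y^+)^\vartheta=\tau(\rho)-\tau(\nu+\rho)\ge0. \tag{6.2}
$$

On the other hand $g(y^\circ)^n=\gamma$, so $Q(y^\circ)$ solves the Q-system by Theorem 11. Lemma 13 gives $|y^\circ_a|\le y^+_a$ for all $a$. The monomial $y^\vartheta$ is not constant, so (6.2) forces equality for at least one $a$. The theorem now follows from the second part of Lemma 13. ∎

*Proof of Theorems 1 and 2.* Apply Theorem 12 to $y^\circ$. By Lemma 5(a) and Theorem 14, we obtain (1.6) with $\nu=0$ for every positive solution. This completes the proof of Theorem 2.

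Now take for $Q^+$ the solution of Lemma 3. By Lemma 4 and Theorem 2, each number $x$ has geometric multiplicity for $J$ equal to its multiplicity as a zero of the right-hand side of (1.4). These multiplicities add up to $K$, which is the size of $J$. This proves Theorem 1. ∎

## 7. Specialisations

In the simply laced case we have $M_{Q^+}(z)=z+z^{-1}-W$. Here $W$ is the transition matrix of three-step paths on $H$. An up-step or down-step from $(a,m)$ has weight $1/(1+\eta_{am})$, and a level step to $(b,m)$ with $b\sim a$ has weight $\eta_{am}/(1+\eta_{am})$.

**Corollary 15.** *Let $X_r$ be simply laced, with Coxeter number $h$ and exponents $m_1,\dots,m_r$. Then the exponents of the Y-system of level $\ell$ are the numbers $m_i+k$ with $1\le i\le r$ and $1\le k\le\ell-1$, and*
$$
\det(s-W)=\prod_{i=1}^r\prod_{k=1}^{\ell-1}\Big(s-2\cos\frac{\pi(m_i+k)}{h+\ell}\Big). \tag{7.1}
$$

*Proof.* The number of positive roots of height $j$ is $\#\{i:m_i\ge j\}$, and the exponents are symmetric under $m\mapsto h-m$ (see [10]). By (1.4), the number $1$ is not an eigenvalue of $J$. For $0<j<N$, the multiplicity of $e(j/N)$ is
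$$r-\#\{i:m_i\ge j\}-\#\{i:m_i\ge N-j\}=\#\{i:j-\ell<m_i<j\}.$$
This multiset of exponents is invariant under $j\mapsto N-j$. So (7.1) follows from (1.6) on putting $s=z+z^{-1}$. ∎

For $X_r=A_1$ this is (1.1).

As a non-simply laced example, take $G_2$ at level 2, so that $n=18$ and $K=8$. The values $(\alpha,\rho)$ are $\pm\frac13,\pm\frac43,\pm\frac53$ on the short roots, and $\pm1,\pm2,\pm3$ on the long roots. Theorem 1 gives the exponents $2,6,7,8,10,11,12,16$.

Next we put $x=1$. Let $A$ be the matrix (2.2), and let $P$ be the diagonal matrix with entries $1/(1+\eta_{am})$.

**Corollary 16.** *For every type and every level $\ell\ge2$, we have*
$$
\det(1-J)=\frac{N^r\prod_at_a}{\prod_{\alpha>0}4\sin^2\frac{\pi(\alpha,\rho)}N},\qquad
\det\big(P+(1-P)A\big)=\frac{(N/\ell)^r}{\prod_{\alpha>0}4\sin^2\frac{\pi(\alpha,\rho)}N}.
$$

*Proof.* The first formula is the limit of (1.4) as $x\to1$. The second follows from (1.6), because $M_{Q^+}(1)=(P+(1-P)A)L$ and $\det L=\prod_at_a\ell$. ∎

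*Remark.* The first formula says that $\det(1-J)^{-1/2}$ equals $|\Lambda/\mathbb ZR|^{1/2}$ times the asymptotic dimension of the vacuum module of level $\ell$ over the affine Lie algebra. This is the relationship that Mizuno [13] derived from his conjecture.

## 8. Concluding remarks and questions

**8.1. Pairs of Dynkin diagrams.** The numbers $k$ and $\ell$ in (7.1) are the exponents and the Coxeter number of $A_{\ell-1}$. There is also a periodic Y-system for every pair of simply laced Dynkin diagrams [9]. Are the eigenvalues of the corresponding matrix $W$ always the numbers $2\cos\big(\pi(m_i+m'_j)/(h+h')\big)$? Our argument needs one diagram of type $A$, since that diagram supplies the direction in which the transfer matrices are multiplied.

**8.2. Which weights occur in Theorem 2?** By Theorem 11, the solutions with non-zero entries correspond to those elements $g(y)$ with $g(y)^n=\gamma$ for which no $Q^{(a)}_m(y)$ with $(a,m)\in H$ vanishes. We do not have a description of the resulting weights $\nu$ in terms of the root system alone.

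**8.3. A proof by paths?** The determinant (7.1) is a signed generating function for families of disjoint cycles of three-step paths. In [2] the cancellation comes from explicit mirror images of rows, whereas here it takes place in the Lie algebra, in (5.2). It would be interesting to see it directly on the paths.
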